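\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,breaklinks]{hyperref}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathop{\mathrm{div}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}

\title{On periodic motions of a harmonic oscillator in a channel flow
  with arbitrary flow rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  We study an undamped mass-spring system in a Navier-Stokes fluid that fills
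  an infinite three-dimensional channel and is driven by a time-periodic flow
  rate. Mazzone and Mohebbi proved that a weak time-periodic solution exists
  if the flow rate is small. We prove that one exists, with uniformly locally
  finite energy, for flow rates and external forces of any size and any
  period. We also show that every initial state gives rise to a weak solution
  that stays bounded for all times. Finally, the periodic solution can be
  chosen to approach the periodic Poiseuille flow at infinity whenever that
  flow is energy stable in the empty channel. This covers the small flow rates
  treated before, as well as fast oscillations of arbitrary amplitude about a
  small mean.
\end{abstract}

\section{Introduction}

We consider a rigid body, attached to an undamped spring, which slides along
the axis of an infinite channel filled with a viscous incompressible fluid. The
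flow rate through the channel is a given function of time with period $T$. An
undamped oscillator forced at its natural frequency has no periodic motion, and
the question is whether the fluid dissipates enough energy for the coupled
system to have one for every $T$. Mazzone and Mohebbi \cite{MazMoh} showed that
it does if the flow rate is small in $W^{1,2}(0,T)$. Their result leaves open
the possibility that periodic motions cease to exist when the system is driven
hard enough. The purpose of this paper is to exclude that possibility.

In Theorem \ref{thm:periodic} we prove that the coupled system \eqref{eq:system}
has a $T$-periodic weak solution with no restriction on the size of the flow
rate, the size of the external forces, or the period. The solution has bounded
energy on each piece of the channel of unit length, and the amplitude of the
oscillator is bounded in terms of the size of the data, uniformly in $T$. As in
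\cite{MazMoh}, the boundary is only Lipschitz. It was pointed out in
\cite{MazMoh} that a periodic solution does not by itself prevent unbounded
growth from other initial data. In Theorem \ref{thm:bounded} we construct, for
all initial data, a global weak solution that is bounded and eventually obeys
a bound independent of those data. In Theorem \ref{thm:poiseuille} we obtain a
periodic solution that differs from the periodic Poiseuille flow by a field of
finite energy, under a condition that does not involve the body. This contains
the existence theorem for weak solutions in \cite{MazMoh} (Remark
\ref{rmk:contains}) and applies also to certain flow rates of arbitrarily large
amplitude (Corollary \ref{cor:fast}). We do not prove convergence to the
Poiseuille flow for \emph{all} flow rates. That is Leray's problem, which is
open even for steady flows in a fixed domain; see \cite[Chapter XIII]{Galdi}
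and \cite{GGKRS}.

There are two main difficulties. For large flow rates one has to subtract from
the velocity a flux carrier of Hopf type. Such a carrier leaves a residual force
along the whole channel, so the energy is infinite and must be measured with a
weight. A weighted velocity field is not solenoidal, and the usual correction of
its divergence destroys the identity that turns the term with $\partial_t\V v$
into the derivative of an energy. The second difficulty is that the system is
only partially dissipative. A weight of width $1/\eps$ collects power of order
$1/\eps$ from the residual force, and nothing in the energy balance prevents
this power from being stored in the spring and returned to the fluid at a single
place.

Our strategy is as follows. In Lemma \ref{lem:multiplier} we replace
multiplication by a slowly varying weight with a \emph{self-adjoint} operator
that preserves the divergence constraint, the no-slip condition and the rigid
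motion of the body. It yields a weighted energy that depends only on the present
state of the system. We add to it a cross term that makes the spring
dissipative. The cross term is built on a second field of Hopf type, located at
the body, and this allows it to be large enough to balance the power mentioned
above. The resulting inequality, \eqref{eq:G}, provides a convex invariant set
for the Poincar\'e map of a mollified problem.

Several of these ideas have earlier sources. Steady flows with arbitrary flux
and uniformly locally finite Dirichlet integral were found by Ladyzhenskaya and
Solonnikov \cite{LS}, and Theorem \ref{thm:periodic} is a time-periodic
counterpart of their result for the coupled system. The control of the
convective term by weights of small slope is due to Zelik \cite{Zelik2,Zelik3},
who treated the initial value problem for a fluid alone in a strip and in a
cylinder; see Anthony and Zelik \cite{AZ} for a corrected treatment of the strip.
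In those works the divergence is corrected by solving a backward Stokes problem
along the solution. Lemma \ref{lem:multiplier} takes the place of that step. It
shares with \cite{AZ} the use of the Helmholtz projection in fractional spaces.
The cross term goes back to Haraux \cite{Haraux} and was used for spring-mounted
bodies in \cite{BG,MazMoh}.

For a body in a fluid filling the whole space, periodic weak solutions with
large data were obtained by Bonheure and Galdi \cite{BG}, from whom we take the
use of the Poincar\'e map of a mollified system, and, with rotation, by
Bonheure, Galdi and Patriarca \cite{BGP}. There the flow at infinity is uniform
and the total dissipation is finite, so the first difficulty does not arise.
Periodic Poiseuille flows, and the periodic Leray problem with small flux, were
studied by Beir\~ao da Veiga \cite{BdV}. We know of no earlier result on
periodic motions of the oscillator in the infinite channel without a smallness
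condition on the flow rate.

\section{Formulation}

Let $\Pi\subset\R^2$ be a bounded Lipschitz domain, $\mathcal C=\R\times\Pi$ the
channel and $\Sigma$ its wall. We write $\V x=(x_1,x')$. In a frame that moves
with the body, the body occupies a fixed bounded Lipschitz domain $\mathcal B$
with boundary $\Gamma$, and the fluid occupies the Lipschitz domain
$\Omega=\mathcal C\setminus\overline{\mathcal B}$. We divide the channel into the
cells $Q_j=(j,j+1)\times\Pi$, $j\in\Z$, and choose the origin and the unit of
length so that $\overline{\mathcal B}\subset Q_0$. The density of the fluid is
normalized to one. Let $\nu$, $m$ and $k$ be the viscosity, the mass of the body
and the stiffness of the spring, all positive. The velocity $\V u$, the pressure
$p$ and the elongation $z$ of the spring satisfy (see \cite[Section 2]{MazMoh})
\begin{equation}\label{eq:system}
  \begin{aligned}
    &\partial_t\V u+(\V u-\dot z\V e_1)\cdot\nabla\V u=\div\V T(\V u,p)+\V f,
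    \qquad \div\V u=0 \qquad\text{in }\Omega,\\
    &m\ddot z+kz=\int_\Gamma\V e_1\cdot\V T(\V u,p)\cdot\V n\,dS+g,\\
    &\V u=\dot z\V e_1\ \text{ on }\Gamma,\qquad \V u=0\ \text{ on }\Sigma,\\
    &\int_\Pi u_1(x_1,x',t)\,dx'=\phi(t)\qquad\text{for }x_1\notin(0,1).
  \end{aligned}
\end{equation}
Here $\V T(\V u,p)=-p\V I+\nu(\nabla\V u+(\nabla\V u)^T)$, the normal $\V n$
points into the fluid, $\phi$ is the flow rate, and $\V f$ and $g$ are external
forces. The data are defined for all $t\in\R$, and we assume that
\begin{equation}\label{eq:data}
  \sup_{t\in\R,\;j\in\Z}\ \int_t^{t+1}\left(\abs{\phi}^2+\abs{\dot\phi}^2
  +\abs{g}^2+\norm{\V f}_{L^2(Q_j\cap\Omega)}^2\right)\le\mathcal N^2
\end{equation}
for some finite $\mathcal N$. All $T$-periodic data with $\phi\in
W^{1,2}_{loc}(\R)$, $g\in L^2(0,T)$ and $\V f\in L^2(0,T;L^2(\Omega))$, which is
the class considered in \cite{MazMoh}, satisfy \eqref{eq:data}.

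\section{Function Spaces and Preliminaries}

Vector fields are extended by zero outside $\mathcal C$. Inside $\mathcal B$,
velocities are extended by the velocity of the body and $\V f$ by zero. We write
$(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and the norm of
$L^2(\mathcal C)$, and $\abs{\cdot}_j$ for the norm of $L^2(Q_j)$. In this
section the positive constants $c$ and $C$ depend only on $\Omega$ and $m$. If
$\V v\in W^{1,2}(Q_j)$ vanishes on $\Sigma$, then
\begin{equation}\label{eq:sobolev}
  \abs{\V v}_j\le C\abs{\nabla\V v}_j,\qquad
  \norm{\V v}_{L^4(Q_j)}\le C\abs{\V v}_j^{1/4}\abs{\nabla\V v}_j^{3/4}.
\end{equation}

Let $\mathcal S$ be the space of fields in $L^2_{loc}(\R^3)$ that vanish outside
$\mathcal C$ and are solenoidal in $\R^3$. The flux $\int_\Pi v_1\,dx'$ of
$\V v\in\mathcal S$ is independent of $x_1$, and it is zero if $\V v\in L^2$. If
a field $\V v$ is a constant multiple of $\V e_1$ in $\mathcal B$, we call it
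\emph{rigid} and denote the multiple by $\hat v$. Note that $\abs{\hat v}\le
C\abs{\V v}_0$. Set
\begin{gather*}
  \D_{ul}=\{\V v\in\mathcal S:\ \V v\text{ is rigid, has zero flux, and }
  \sup\nolimits_j\abs{\V v}_j<\infty\},\\
  \D=\D_{ul}\cap L^2(\mathcal C),\qquad \D^1=\D\cap W^{1,2}_0(\mathcal C),
\end{gather*}
and let $\D^1_c$ consist of the elements of $\D^1$ with bounded support. The norm
of $\D^1$ is $\norm{\nabla\V v}$. On $\D$ we use the inner product
\begin{equation*}
  \ip{\V v}{\V w}=\int_\Omega\V v\cdot\V w\,dx+m\hat v\hat w
  =(\varrho\V v,\V w),
\end{equation*}
where $\varrho=1$ in $\Omega$ and $\varrho=m/\abs{\mathcal B}$ in $\mathcal B$.
Its norm $\norm{\cdot}_\D$ is equivalent to $\norm{\cdot}$.

We fix $s=3/8$. Since $s<1/2$, extension by zero from a cell and multiplication
by the indicator function of a cell are bounded in $W^{s,2}$. For a bounded
Lipschitz domain $O\subset\R^3$, let $L^2_\sigma(O)$ be the closure in $L^2$ of
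the solenoidal fields in $C_0^\infty(O)$. It consists of the solenoidal fields
with zero normal trace \cite[Chapter I]{Temam}. We use the following two known
results.
\begin{enumerate}
\item[(A)] There is a bounded linear operator $B:L^2(O)\to W^{1,2}_0(O)$, the
  Bogovski\u{\i} operator, such that $\div Bq=q$ whenever $\int_Oq=0$, and
  $\norm{Bq}_{W^{1-s,2}(O)}\le C_O\norm{q}_{(W^{s,2}(O))'}$; see
  \cite[Theorem 2.5]{GHH} and also \cite{CM}.
\item[(B)] Let $A_O$ be the Stokes operator in $L^2_\sigma(O)$ with the no-slip
  condition. The Helmholtz projection maps $W^{s,2}(O)$ boundedly into the
  domain of $A_O^{s/2}$; see \cite[Sections 2 and 5]{MitMon}.
\end{enumerate}

Let $\mathcal W$ be the space of bounded continuous functions $\omega(x_1)$ that
are affine on each interval $[j,j+1]$ and constant on $[0,1]$. We write
$\omega_j=\omega(j)$ and $\omega_j'=\omega_{j+1}-\omega_j$. For $0<\eps\le1$, we
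call $\omega\in\mathcal W$ an \emph{$\eps$-weight} if $\omega>0$ and
$e^{-\eps}\le\omega_{j+1}/\omega_j\le e^\eps$ for all $j$. In that case
$\abs{\omega_j'}\le2\eps\omega_j$. Let $\sigma(j)=j$ for $j\le0$ and
$\sigma(j)=j-1$ for $j\ge1$. The $\eps$-weights $\omega^{n,\eps}$, $n\in\Z$, given
by $\omega^{n,\eps}_j=e^{-\eps\abs{\sigma(j)-\sigma(n)}}$ satisfy
\begin{equation}\label{eq:weights}
  \omega^{n,\eps}_n=1,\qquad
  \omega^{n,\eps}_j\le\min\{1,3e^{-\eps\abs{j-n}}\},\qquad
  \sum_j\omega^{n,\eps}_j\le\frac C\eps.
\end{equation}

Let $B_j$ be the translate to $Q_j$ of the operator in (A) for $O=Q_1$. It acts on
restrictions to $Q_j$, and its values are extended by zero. For $\omega\in\mathcal
W$ and $\V v\in\mathcal S$ with zero flux, put
\begin{equation*}
  L_\omega\V v=\omega\V v-\sum_{j\ne0}\omega_j'B_jv_1.
\end{equation*}
Since $v_1$ has zero mean in each cell, $L_\omega\V v\in\mathcal S$. It equals
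$\omega_0\V v$ in $Q_0$, so it has zero flux and is rigid if $\V v$ is. Moreover,
\begin{equation}\label{eq:L}
  \abs{L_\omega\V v-\omega_j\V v}_j\le C\abs{\omega_j'}\,\abs{\V v}_j,\qquad
  \abs{\nabla(L_\omega\V v-\omega_j\V v)}_j
  \le C\abs{\omega_j'}\,\abs{\nabla\V v}_j,
\end{equation}
the latter for $\V v\in W^{1,2}_{loc}(\R^3)$. Thus $L_\omega$ is bounded on $\D$
and on $\D^1$.

Define $\zeta^i\in\mathcal W$ by $\zeta^i_j=1$ if $\sigma(j)=i$ and $\zeta^i_j=0$
otherwise. These functions form a partition of unity, and $\zeta^i$ vanishes
outside $(i-1,i+2)$. The sets $\Omega_i=\Omega\cap\{\zeta^i>0\}$ are bounded
Lipschitz domains, and those with $i\ne0$ are translates of each other. With
$\V v^i=L_{\zeta^i}\V v$ we have
\begin{equation}\label{eq:partition}
  \V v=\sum_i\V v^i.
\end{equation}
The sum is locally finite, and it converges in $\D$ or $\D^1$ if $\V v$ lies in
that space. We also fix $\V\psi_*=\mathrm{curl}(\eta x_2\V e_3)$, with $\eta\in
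C_0^\infty(Q_0)$ equal to one near $\overline{\mathcal B}$. Then
$\V\psi_*\in\D^1_c$ and $\hat\psi_*=1$. If $\V v\in\D$ and $\V\varphi=\V v-\hat
v\V\psi_*$, then $\V\varphi^i\in L^2_\sigma(\Omega_i)$. It follows that $\D^1_c$
is dense in both $\D^1$ and $\D$, and that an element of $\D$ with bounded support
can be approximated by elements of $\D^1_c$ with uniformly bounded supports.

Let $A$ be the self-adjoint operator in $\D$ associated with the form
$(\nabla\V v,\nabla\V w)$ on $\D^1$. By \eqref{eq:sobolev} it has a bounded
inverse. Put
\begin{equation*}
  [\V y]=\norm{\V y}_\D^{1-s}\norm{A^{-1/2}\V y}_\D^{s}.
\end{equation*}

\begin{lem}\label{lem:fractional}
  For all $j\ne0$ and $\V y\in\D$ we have
  $\norm{\V y}_{(W^{s,2}(Q_j))'}\le C[\V y]$.
\end{lem}
\begin{proof}
  Let $\V F\in W^{s,2}(Q_j)$ have norm one, and extend it by zero. Let
  $\V w\in\D$ satisfy $\ip{\V w}{\V y}=(\V F,\V y)$ for all $\V y\in\D$. Then
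  $\norm{\V w}\le C$. Testing with solenoidal fields in $C_0^\infty(\Omega)$
  shows that $\V w=\V F-\nabla q$ in $\Omega$, where $q\in W^{1,2}(\Omega_i)$ for
  all $i$. Set $\V\varphi=\V w-\hat w\V\psi_*$ and $\tilde{\V F}=\V F-\hat
  w\V\psi_*$, and let $q_i$ be the mean of $q$ in $\Omega_i$. In $\Omega_i$ we
  have $\V\varphi^i=\V F_i-\nabla(\zeta^i(q-q_i))$, where
  \begin{equation*}
    \V F_i=\zeta^i\tilde{\V F}+(q-q_i)\nabla\zeta^i
    -\sum_{l\ne0}(\zeta^i)'_lB_l\varphi_1.
  \end{equation*}
  Hence $\V\varphi^i$ is the Helmholtz projection of $\V F_i$ in $\Omega_i$. Since
  $\nabla q=\tilde{\V F}-\V\varphi$, the Poincar\'e inequality gives
  \begin{equation*}
    n_i:=\norm{\V F_i}_{W^{s,2}(\Omega_i)}
    \le C\big(\norm{\tilde{\V F}}_{W^{s,2}(\Omega_i)}
    +\norm{\V\varphi}_{L^2(\Omega_i)}\big),\qquad \sum_in_i^2\le C.
  \end{equation*}
  For $\delta>0$, let $\V\psi_i$ be the spectral projection of $\V\varphi^i$
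  corresponding to $A_{\Omega_i}\le\delta^{-2}$, extended by zero. By (B),
  $\norm{\V\varphi^i-\V\psi_i}\le C\delta^sn_i$ and $\norm{\nabla\V\psi_i}\le
  C\delta^{s-1}n_i$. No point lies in more than two of the $\Omega_i$. Therefore
  $\V\psi=\hat w\V\psi_*+\sum_i\V\psi_i$ belongs to $\D^1$, and
  \begin{equation*}
    \abs{(\V F,\V y)}\le\abs{\ip{\V w-\V\psi}{\V y}}+\abs{\ip{\V\psi}{\V y}}
    \le C\delta^s\norm{\V y}_\D+C(1+\delta^{s-1})\norm{A^{-1/2}\V y}_\D.
  \end{equation*}
  For $\V y\ne0$ we take $\delta=\norm{A^{-1/2}\V y}_\D/\norm{\V y}_\D$, which is
  at most $C$.
\end{proof}

For $\tau>0$ and $\Lambda\in(\D^1)'$, let $\V y=S_\tau\Lambda\in\D^1$ be the
solution of
\begin{equation}\label{eq:resolvent}
  \ip{\V y}{\V\psi}+\tau(\nabla\V y,\nabla\V\psi)=\Lambda(\V\psi),
  \qquad\V\psi\in\D^1.
\end{equation}
We identify $\V u\in\D$ with $\ip{\V u}{\cdot}$, so that $S_\tau=(I+\tau A)^{-1}$
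on $\D$.

\begin{lem}\label{lem:resolvent}
  There is $\gamma\in(0,1/60]$ such that, for every $60\gamma$-weight $\omega$,
  every $\tau>0$ and every $\Lambda(\V\psi)=(\V F,\V\psi)+(\V G,\nabla\V\psi)$
  with $\V F,\V G\in L^2(\mathcal C)$,
  \begin{equation*}
    \sum_j\omega_j\abs{S_\tau\Lambda}_j^2
    \le C\sum_j\omega_j\big(\abs{\V F}_j^2+\tau^{-1}\abs{\V G}_j^2\big).
  \end{equation*}
\end{lem}
\begin{proof}
  If $\gamma$ is small, \eqref{eq:L} gives, cell by cell,
  \begin{equation}\label{eq:Lcoercive}
    \ip{\V y}{L_\omega\V y}\ge c\sum_j\omega_j\abs{\V y}_j^2,\qquad
    (\nabla\V y,\nabla L_\omega\V y)\ge\frac12\sum_j\omega_j\abs{\nabla\V y}_j^2.
  \end{equation}
  Take $\V\psi=L_\omega\V y$ in \eqref{eq:resolvent}. The right-hand side is at
  most $C\sum_j\omega_j(\abs{\V F}_j\abs{\V y}_j+\abs{\V G}_j\abs{\nabla\V y}_j)$,
  and Young's inequality completes the proof.
\end{proof}

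With this $\gamma$, define $\abs{\V v}_j^*=\sum_ie^{-\gamma\abs{i-j}}\abs{\V
v}_i$. A $\gamma$-weight satisfies $\sqrt{\omega_j}\le
e^{\gamma\abs{i-j}/2}\sqrt{\omega_i}$, so Young's inequality for convolutions
gives
\begin{equation}\label{eq:star}
  \sum_j\omega_j(\abs{\V v}_j^*)^2\le C\sum_j\omega_j\abs{\V v}_j^2.
\end{equation}
The next lemma is our main tool. The exponent $1/2$ in its second estimate is
what the convective term requires in three dimensions.

\begin{lem}\label{lem:multiplier}
  Let $\omega$ be an $\eps$-weight with $\eps\le\gamma$. There is a bounded
  self-adjoint operator $M_\omega$ on $\D$, which also maps $\D^1$ boundedly into
  itself, such that $K\V v=M_\omega\V v-\omega\V v$ satisfies, for all $l\in\Z$,
  \begin{align}
    \abs{K\V v}_l&\le C\eps\omega_l\abs{\V v}_l^*,&&\V v\in\D,\label{eq:K0}\\
    \abs{\nabla K\V v}_l&\le C\eps\omega_l
    \big(\abs{\V v}_l^*\,\abs{\nabla\V v}_l^*\big)^{1/2},&&\V v\in\D^1.
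    \label{eq:K1}
  \end{align}
\end{lem}
\begin{proof}
  The lack of symmetry of $L_\omega$ is measured by the skew-symmetric forms
  $r_j(\V u,\V w)=(B_ju_1,\V w)-(\V u,B_jw_1)$, $j\neq0$:
  \begin{equation}\label{eq:defect}
    \ip{L_\omega\V u}{\V w}-\ip{\V u}{L_\omega\V w}
    =-\sum_{j\ne0}\omega_j'r_j(\V u,\V w).
  \end{equation}
  By (A), the inequality $s\le1-s$ and Lemma \ref{lem:fractional},
  \begin{equation}\label{eq:r}
    \abs{r_j(\V u,\V w)}\le C[\V u][\V w],\qquad
    \abs{r_j(\V u,\V w)}\le C\abs{\V u}_j\abs{\V w}_j.
  \end{equation}
  Define $R_j:\D\to\D$ by $\ip{R_j\V u}{\V w}=r_j(\V u,\V w)$. In analogy with the
  integral formula for the solution of a Lyapunov equation, put
  \begin{equation}\label{eq:X}
    X_j\V u=\int_0^\infty S_\tau R_jAS_\tau^2\V u\,d\tau.
  \end{equation}
  We estimate this integral by duality, in two cases:
  \begin{align*}
    &\text{\emph{Case I:}}&&\Lambda(\V\psi)=(\V F,\V\psi),&&\norm{\V F}=1,
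    &&n(\V u)=\norm{\V u};\\
    &\text{\emph{Case II:}}&&\Lambda(\V\psi)=(\V G,\nabla\V\psi),&&\norm{\V G}=1,
    &&n(\V u)=\norm{\V u}^{1/2}\norm{\nabla\V u}^{1/2}.
  \end{align*}
  The value of $\Lambda$ on the integrand is $I(\tau)=r_j(AS_\tau^2\V
  u,S_\tau\Lambda)$. By the spectral theorem, in Case I,
  \begin{equation*}
    [AS_\tau^2\V u]\le C\tau^{-1+s/2}n(\V u),\qquad[S_\tau\Lambda]\le C.
  \end{equation*}
  In Case II we have $\norm{A^{1/4}\V u}_\D\le Cn(\V u)$, and
  $S_\tau\Lambda=A^{1/2}S_\tau\V w$ for some $\V w$ with $\norm{\V w}_\D\le1$. Hence
  \begin{equation*}
    [AS_\tau^2\V u]\le C\tau^{-3/4+s/2}n(\V u),\qquad
    [S_\tau\Lambda]\le\tau^{-1/2+s/2}.
  \end{equation*}
  In both cases we also have $[AS_\tau^2\V u]\le C\tau^{-2}n(\V u)$. Since $s=3/8$,
  \eqref{eq:r}$_1$ yields
  \begin{equation}\label{eq:I1}
    \abs{I(\tau)}\le C\min\{\tau^{-7/8},\tau^{-2}\}\,n(\V u).
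  \end{equation}
  So \eqref{eq:X} converges absolutely in $\D$ for $\V u\in\D$ and in $\D^1$ for
  $\V u\in\D^1$, and $X_j$ is bounded on both spaces. As
  $dS_\tau/d\tau=-AS_\tau^2$,
  \begin{equation}\label{eq:Xdefect}
    \ip{X_j\V u}{\V w}-\ip{\V u}{X_j\V w}
    =-\int_0^\infty\frac d{d\tau}r_j(S_\tau\V u,S_\tau\V w)\,d\tau=r_j(\V u,\V w).
  \end{equation}

  Now let $\V u$ vanish for $x_1\notin(i-1,i+2)$, let $\V F$ and $\V G$ vanish
  outside $Q_l$, and set $\rho=\abs{i-j}+\abs{j-l}$. We write
  $AS_\tau^2=\tau^{-1}(S_\tau-S_\tau^2)$ and apply Lemma \ref{lem:resolvent} with
  the weight $\omega^{j,60\gamma}$ to $S_\tau\V u$, $S_\tau^2\V u$ and
  $S_\tau\Lambda$. By \eqref{eq:weights} and \eqref{eq:r}$_2$, in both cases
  \begin{equation}\label{eq:I2}
    \abs{I(\tau)}\le C\max\{\tau^{-3/2},\tau^{-1}\}\,e^{-30\gamma\rho}\,n(\V u).
  \end{equation}
  Raising \eqref{eq:I1} to the power $9/10$ and \eqref{eq:I2} to the power $1/10$,
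  we get
  \begin{equation*}
    \abs{I(\tau)}\le C\min\{\tau^{-15/16},\tau^{-19/10}\}\,e^{-3\gamma\rho}\,
    n(\V u),
  \end{equation*}
  which is integrable on $(0,\infty)$. For the pieces $\V v^i$ in
  \eqref{eq:partition} this means that
  \begin{equation*}
    \abs{X_j\V v^i}_l\le Ce^{-3\gamma\rho}\norm{\V v^i},\qquad
    \abs{\nabla X_j\V v^i}_l
    \le Ce^{-3\gamma\rho}\norm{\V v^i}^{1/2}\norm{\nabla\V v^i}^{1/2}.
  \end{equation*}
  Since $\abs{\omega_j'}\le2\eps\omega_le^{\gamma\abs{j-l}}$, we have
  $\sum_j\abs{\omega_j'}e^{-3\gamma\rho}\le C\eps\omega_le^{-\gamma\abs{i-l}}$. We
  sum over $i$, using \eqref{eq:L} and the Cauchy-Schwarz inequality, and find that
  $\sum_j\abs{\omega_j'}\,\abs{X_j\V v}_l$ and $\sum_j\abs{\omega_j'}\,\abs{\nabla
  X_j\V v}_l$ are bounded by the right-hand sides of \eqref{eq:K0} and
  \eqref{eq:K1}, respectively. These are square summable in $l$, because $\omega$
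  is bounded. Hence
  \begin{equation*}
    M_\omega=L_\omega+\sum_{j\ne0}\omega_j'X_j
  \end{equation*}
  converges strongly to a bounded operator on $\D$ and on $\D^1$. It is
  self-adjoint by \eqref{eq:defect} and \eqref{eq:Xdefect}. The remaining part of
  $K\V v$ in $Q_l$ is $-\omega_l'B_lv_1$. It also obeys \eqref{eq:K0} and
  \eqref{eq:K1}, since $\norm{B_lv_1}_{W^{1,2}}\le C\abs{\V v}_l\le C(\abs{\V
  v}_l\abs{\nabla\V v}_l)^{1/2}$.
\end{proof}

\section{Flux Carriers and Re-formulation}

For rigid fields $\V w$ and $\V v$, let
\begin{equation*}
  b(\V w,\V v,\V\psi)=((\V w-\hat w\V e_1)\cdot\nabla\V v,\V\psi).
\end{equation*}
We test \eqref{eq:system}$_1$ with $\V\psi\in\D^1_c$ and add \eqref{eq:system}$_2$
multiplied by $\hat\psi$. The stresses on $\Gamma$ cancel, and we are left with
\begin{equation}\label{eq:weak}
  \frac d{dt}\ip{\V u}{\V\psi}+\nu(\nabla\V u,\nabla\V\psi)+b(\V u,\V u,\V\psi)
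  +kz\hat\psi=(\V f,\V\psi)+g\hat\psi,\qquad\dot z=\hat u.
\end{equation}

By a \emph{flux carrier} we mean a field $\V V(t)\in\mathcal S\cap
W^{1,2}_{loc}(\R^3)$, $t\in\R$, which vanishes in $\mathcal B$, has flux $\phi(t)$
and, for some constants $c_V,\nu_0>0$ and all $t$ and $j$, satisfies
\begin{enumerate}
\item[(i)] $\abs{\nabla\V V(t)}_j^2+\int_t^{t+1}\abs{\partial_t\V V}_j^2\le c_V$;
\item[(ii)] $\partial_1\V V=0$ in $Q_j$ if $\abs j>c_V$;
\item[(iii)] $\nu\norm{\nabla\V v}^2+b(\V v,\V V(t),\V v)\ge\nu_0\norm{\nabla\V
  v}^2$ for all $\V v\in\D^1$.
\end{enumerate}
For a function $a=a(x')$ we also write
\begin{equation*}
  \mathcal Q_a(\V v)=\nu\norm{\nabla\V v}^2+(\V v\cdot\nabla a,v_1).
\end{equation*}
The next two lemmas are versions of Hopf's classical construction; see
\cite{Galdi}.

\begin{lem}\label{lem:carrier}
  There is a Lipschitz function $a(x')$ such that $\V V=\phi(t)a(x')\V e_1$ is a
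  flux carrier with $\nu_0=\nu/2$ and with $c_V$ depending only on $\Omega$, $\nu$
  and $\mathcal N$.
\end{lem}
\begin{proof}
  Let $d(x')$ be the distance to $\partial\Pi$, and let $d_0>0$ be its minimum on
  $\overline{\mathcal B}$. The integral of $1/d$ over $\{x'\in\Pi:d<d_0\}$ is
  infinite. So for each $\kappa>0$ there is a smooth function $\eta$ with compact
  support in that set such that $0\le\eta\le\kappa$ and $a=\eta/d$ has integral
  one. By Hardy's inequality in $\Pi$ and the bound $\abs\phi\le C\mathcal N$,
  \begin{equation*}
    \abs{b(\V v,\V V,\V v)}=\abs{\phi\,(\V v\cdot\nabla a,v_1)}
    =\abs{\phi\,(a\V v,\nabla v_1)}\le C\mathcal N\kappa\norm{\nabla\V v}^2.
  \end{equation*}
  This gives (iii) for small $\kappa$. Properties (i) and (ii) follow from
  \eqref{eq:data} and the form of $\V V$.
\end{proof}

Let $J_h$, $0<h<1$, be convolution in $\R^3$ with a standard mollifier of radius
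$h$, and set
\begin{equation*}
  b_h(\V w,\V v,\V\psi)=((J_h\V w-\hat w\V e_1)\cdot\nabla\V v,\V\psi).
\end{equation*}
For $\V w\in\D$ the field $J_h\V w-\hat w\V e_1$ is smooth, bounded and solenoidal.
Hence $b_h(\V w,\cdot,\cdot)$ is skew-symmetric on $W^{1,2}_0(\mathcal C)$.

\begin{lem}\label{lem:hopf}
  For every $N\ge1$ there are $h_N\in(0,1)$ and a smooth $\V\psi_N\in\D^1$, with
  compact support in $Q_0$ and $\hat\psi_N=1$, such that
  \begin{equation*}
    \abs{b_h(\V v,\V v,\V\psi_N)}\le N^{-1}\abs{\nabla\V v}_0^2,
    \qquad\V v\in\D^1,\quad0<h\le h_N.
  \end{equation*}
\end{lem}
\begin{proof}
  Let $d_{\mathcal B}$ be the distance to $\mathcal B$ and let $\kappa>0$ be small.
  Mollifying $\min\{1,\kappa\log_+(\kappa/(2d_{\mathcal B}))\}$, we obtain $\eta\in
  C_0^\infty(Q_0)$ with values in $[0,1]$, equal to one near $\overline{\mathcal
  B}$ and to zero for $d_{\mathcal B}\ge\kappa$, such that
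  $\abs{\nabla\eta}\le2\kappa/d_{\mathcal B}$. Then $\V\psi_N=\mathrm{curl}(\eta
  x_2\V e_3)$ satisfies $\abs{\V\psi_N}\le C\kappa/d_{\mathcal B}$ in $\Omega$. The
  field $\V v-\hat v\V e_1$ vanishes in $\mathcal B$, so Hardy's inequality gives
  \begin{equation*}
    \abs{b(\V v,\V v,\V\psi_N)}
    \le C\kappa\norm{\V v-\hat v\V e_1}_{W^{1,2}(Q_0)}\abs{\nabla\V v}_0
    \le C\kappa\abs{\nabla\V v}_0^2.
  \end{equation*}
  If $h$ is less than the distance from the support of $\V\psi_N$ to $\partial
  Q_0$, replacing $b$ by $b_h$ changes the left-hand side by at most
  $h\norm{\V\psi_N}_{L^\infty}\abs{\nabla\V v}_0^2$. We choose first $\kappa$ and
  then $h_N$.
\end{proof}

Given a flux carrier, $(\V u,z)$ satisfies \eqref{eq:weak} if and only if
$\V v=\V u-\V V$ satisfies
\begin{equation}\label{eq:v}
  \frac d{dt}\ip{\V v}{\V\psi}+\fa(\V v,\V\psi)+b(\V v,\V v,\V\psi)+kz\hat\psi
  =\sum_j\mathcal F_j(\V\psi),\qquad\dot z=\hat v.
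\end{equation}
The time-dependent forms in this equation are
\begin{align*}
  \fa(\V v,\V\psi)&=\sum_j\fa_j(\V v,\V\psi)-\hat v\,(\partial_1\V V,\V\psi),\\
  \fa_j(\V v,\V\psi)&=\int_{Q_j}\nu\nabla\V v:\nabla\V\psi
  +(\V V\cdot\nabla\V v+\V v\cdot\nabla\V V)\cdot\V\psi\,dx,\\
  \mathcal F_j(\V\psi)&=\int_{Q_j}(\V f-\partial_t\V V-\V V\cdot\nabla\V V)
  \cdot\V\psi-\nu\nabla\V V:\nabla\V\psi\,dx+\delta_{j0}\,g\hat\psi.
\end{align*}
From now on, constants may depend also on $\nu$, $k$, $\mathcal N$, $c_V$ and
$\nu_0$. By \eqref{eq:sobolev}, (i), (iii) and the identity $(\V V\cdot\nabla\V
v,\V v)=0$,
\begin{equation}\label{eq:form}
  \abs{\fa_j(\V v,\V\psi)}\le C\abs{\nabla\V v}_j\abs{\nabla\V\psi}_j,\qquad
  \fa(\V v,\V v)\ge\nu_0\norm{\nabla\V v}^2.
\end{equation}
The first inequality holds for all fields in $W^{1,2}(Q_j)$ that vanish on
$\Sigma$, and the second for $\V v\in\D^1$. By (ii), $\fa$ is bounded on $\D^1$.
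Let $F_j(t)$ be the least constant such that $\abs{\mathcal F_j(\V\psi)}\le
F_j(t)\abs{\nabla\V\psi}_j$ for all $\V\psi\in\D^1$. Then \eqref{eq:data},
\eqref{eq:sobolev} and (i) give
\begin{equation}\label{eq:F}
  \int_t^{t+1}F_j^2\le C\qquad\text{for all $t$ and $j$}.
\end{equation}

\section{Weak Solutions}

We now define weak solutions and prove the main result.

\begin{dfn}
  Let $I=\R$ or $I=[0,\infty)$. A pair $(\V u,z)$ is a \emph{weak solution} to
  \eqref{eq:system} on $I$ if
  \begin{enumerate}
  \item for each $t\in I$, the field $\V u(t)\in\mathcal S$ is rigid and has flux
    $\phi(t)$;
  \item $\V u\in L^2_{loc}(I;W^{1,2}_{loc}(\R^3))$, the map $t\mapsto\V u(t)$ is
    weakly continuous in each $L^2(Q_j)$, and $z\in W^{1,\infty}_{loc}(I)$;
  \item \eqref{eq:weak} holds in the sense of distributions in $t$ for every
    $\V\psi\in\D^1_c$.
  \end{enumerate}
\end{dfn}
\begin{rmk}
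  The boundary conditions on $\Gamma$ and $\Sigma$ are expressed by the
  requirement that the extended field lie in $W^{1,2}_{loc}(\R^3)$. Unlike the
  definition in \cite{MazMoh}, this one includes no condition at infinity. We
  measure the size of a solution by
  \begin{equation*}
    \mathcal E(t)=\abs{z(t)}^2+\abs{\hat u(t)}^2
    +\sup_j\Big(\abs{\V u(t)}_j^2+\int_t^{t+1}\abs{\nabla\V u}_j^2\Big).
  \end{equation*}
\end{rmk}

\begin{thm}\label{thm:periodic}
  Let $T>0$, and let $\phi$, $\V f$ and $g$ be any $T$-periodic data satisfying
  \eqref{eq:data}. Then \eqref{eq:system} has a $T$-periodic weak solution on $\R$
  such that
  \begin{equation*}
    \sup_{t\in\R}\mathcal E(t)\le C(\Omega,\nu,m,k,\mathcal N).
  \end{equation*}
\end{thm}
\begin{proof}
  We take the flux carrier of Lemma \ref{lem:carrier}, although the argument
  applies to any $T$-periodic flux carrier. Periodicity is used only in Step 5.

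  \emph{Step 1: approximation.} For $0<h<1$ we consider
  \begin{equation}\label{eq:approx}
    \frac d{dt}\ip{\V v}{\V\psi}+\fa(\V v,\V\psi)+b_h(\V v,\V v,\V\psi)+kz\hat\psi
    =\sum_{\abs j\le1/h}\mathcal F_j(\V\psi),\qquad\dot z=\hat v,
  \end{equation}
  for all $\V\psi\in\D^1$, with initial data in $\D\times\R$. The map $\V
  v\mapsto-b_h(\V v,\cdot,\V v)$ is Lipschitz from bounded subsets of $\D$ to
  $(\D^1)'$. By \eqref{eq:form}, Lions' theorem on linear parabolic equations
  \cite[Chapter 3]{LM} and the contraction principle give a unique local solution,
  with $\V v\in C_t(\D)\cap L^2_t(\D^1)$ and $\partial_t\V v\in L^2_t((\D^1)')$.
  Taking $\V\psi=\V v$ we get
  \begin{equation}\label{eq:E}
    \frac d{dt}\big(\norm{\V v}_\D^2+kz^2\big)+\nu_0\norm{\nabla\V v}^2
    \le\nu_0^{-1}\sum_{\abs j\le1/h}F_j^2,
  \end{equation}
  so the solution exists for all $t\ge0$.

  \emph{Step 2: an energy inequality with complete dissipation.} Let $N\ge1$ and
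  $h\le h_N$, and let $\omega$ be an $\eps$-weight with $\eps\le\gamma$. Constants
  in Steps 2 and 3 are independent of $h$, $\eps$ and $\omega$. They are also
  independent of $N$, unless they carry the subscript $N$. We write $M=M_\omega$ and
  \begin{gather*}
    E_\omega=\sum_j\omega_j\abs{\V v}_j^2+\omega_0z^2,\qquad
    D_\omega=\sum_j\omega_j\abs{\nabla\V v}_j^2,\qquad
    \Phi_\omega=\sum_{\abs j\le1/h}\omega_jF_j^2,\\
    U=\sup_j\abs{\V v}_j,\qquad Y_\eps=\sup_nE_{\omega^{n,\eps}}.
  \end{gather*}
  By \eqref{eq:weights}, both $U^2$ and $z^2$ are at most $Y_\eps$, and
  $\sqrt{Y_\eps}$ is a continuous norm on $\D\times\R$. In particular, $Y_\eps$ is
  continuous in time.

  We take $\V\psi=M\V v$ in \eqref{eq:approx}. Since $M$ is self-adjoint on $\D$
  and bounded on $\D^1$, the first term becomes $\frac12\frac d{dt}\ip{M\V v}{\V
  v}$. We estimate the other terms in turn, using \eqref{eq:star} to sum over the
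  cells.

  For the linear term, let $\theta\in\mathcal W$ have the values
  $\theta_j=\sqrt{\omega_j}$, and let $\V y=L_\theta\V v$. By \eqref{eq:sobolev},
  \eqref{eq:K1} and \eqref{eq:L},
  \begin{equation}\label{eq:freeze}
    \abs{\nabla(M\V v-\omega_j\V v)}_j\le C\eps\omega_j\abs{\nabla\V v}_j^*,\qquad
    \abs{\nabla(\V y-\theta_j\V v)}_j\le C\eps\theta_j\abs{\nabla\V v}_j.
  \end{equation}
  On the finitely many cells where $\partial_1\V V\ne0$ we have
  $\abs{\omega_j-\omega_0}\le C\eps\omega_0$. Hence each of $\fa(\V v,M\V v)$ and
  $\fa(\V y,\V y)$ differs by at most $C\eps D_\omega$ from
  \begin{equation*}
    \sum_j\omega_j\fa_j(\V v,\V v)-\omega_0\hat v\,(\partial_1\V V,\V v).
  \end{equation*}
  Also $\norm{\nabla\V y}^2\ge(1-C\eps)D_\omega$. By \eqref{eq:form}$_2$,
  \begin{equation}\label{eq:linear}
    \fa(\V v,M\V v)\ge(\nu_0-C\eps)D_\omega.
  \end{equation}

  For the convective term, let $\V w=J_h\V v-\hat v\V e_1$, so that $\abs{\V w}_j\le
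  CU$. An integration by parts and \eqref{eq:sobolev} give
  \begin{equation*}
    \abs{b_h(\V v,\V v,\omega\V v)}
    =\frac12\Big\lvert\int_{\mathcal C}\omega'w_1\abs{\V v}^2\,dx\Big\rvert
    \le C\eps\sum_j\omega_j\abs{\V w}_j\norm{\V v}_{L^4(Q_j)}^2\le C\eps UD_\omega.
  \end{equation*}
  The $L^4(Q_j)$ norms of $\V v$ and $J_h\V v$ are at most $CU^{1/4}(\abs{\nabla\V
  v}_j^*)^{3/4}$. By \eqref{eq:K1}, $\abs{\nabla K\V v}_j$ is bounded both by
  $C\eps\omega_jU^{1/2}(\abs{\nabla\V v}_j^*)^{1/2}$ and by
  $C\eps\omega_j\abs{\nabla\V v}_j^*$. Since $b_h(\V v,\V v,K\V v)=-b_h(\V v,K\V
  v,\V v)$, we obtain
  \begin{align*}
    \abs{b_h(\V v,\V v,K\V v)}
    &\le\sum_j\big(\norm{J_h\V v}_{L^4(Q_j)}\norm{\V v}_{L^4(Q_j)}
    +\abs{\hat v}\,\abs{\V v}_j\big)\abs{\nabla K\V v}_j\\
    &\le C\eps U\sum_j\omega_j(\abs{\nabla\V v}_j^*)^2\le C\eps UD_\omega.
  \end{align*}

  The spring term equals $k\omega_0z\dot z+kz\widehat{Kv}$, and
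  $\abs{\widehat{Kv}}\le C\abs{K\V v}_0\le C\eps\sqrt{\omega_0D_\omega}$ by
  \eqref{eq:K0}. By \eqref{eq:freeze}, the right-hand side of \eqref{eq:approx} is
  at most $C\sqrt{\Phi_\omega D_\omega}$. Together with \eqref{eq:linear} and
  Young's inequality, these bounds yield
  \begin{equation}\label{eq:partial}
    \frac12\frac d{dt}\big(\ip{M\V v}{\V v}+k\omega_0z^2\big)
    +\Big(\frac{3\nu_0}4-C\eps-C\eps U\Big)D_\omega
    \le C\eps^2\omega_0z^2+C\Phi_\omega.
  \end{equation}

  Next we take $\V\psi=\V\psi_N$ in \eqref{eq:approx} and multiply by $z$:
  \begin{equation*}
    \frac d{dt}\big(z\ip{\V v}{\V\psi_N}\big)+kz^2=\hat v\ip{\V v}{\V\psi_N}
    +z\big(\mathcal F_0(\V\psi_N)-\fa(\V v,\V\psi_N)-b_h(\V v,\V v,\V\psi_N)\big).
  \end{equation*}
  As $\V\psi_N$ is supported in $Q_0$, Lemma \ref{lem:hopf} and Young's inequality
  give
  \begin{equation}\label{eq:cross}
    \frac d{dt}\big(z\ip{\V v}{\V\psi_N}\big)+\frac k2z^2
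    \le\Big(C_N+\frac{\abs z}N\Big)\abs{\nabla\V v}_0^2+C_NF_0^2.
  \end{equation}
  Define the quadratic form
  \begin{equation*}
    G_\omega(\V v,z)=\frac12\ip{M_\omega\V v}{\V v}+\frac k2\omega_0z^2
    +N\eps\omega_0z\ip{\V v}{\V\psi_N}.
  \end{equation*}
  By \eqref{eq:K0}, it differs from $\frac12(\varrho\omega\V v,\V v)+\frac
  k2\omega_0z^2$ by at most $C_N\eps E_\omega$. So there are $C_1\ge1$ and
  $\eps_N\in(0,\min\{\gamma,1/N\}]$ such that
  \begin{equation}\label{eq:equivalent}
    C_1^{-1}E_\omega\le G_\omega\le C_1E_\omega\qquad\text{for }\eps\le\eps_N.
  \end{equation}
  We multiply \eqref{eq:cross} by $N\eps\omega_0$ and add it to \eqref{eq:partial}:
  \begin{multline*}
    \frac{dG_\omega}{dt}
    +\Big(\frac{3\nu_0}4-C_N\eps-C\eps(U+\abs z)\Big)D_\omega\\
    +\Big(\frac k2N\eps-C\eps^2\Big)\omega_0z^2\le(C+C_N\eps)\Phi_\omega.
  \end{multline*}
  The coefficient of $\eps\abs z$ does not depend on $N$; this is the purpose of
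  Lemma \ref{lem:hopf}. With the constants of the last inequality, choose $c_1>0$
  so that $2C\sqrt{c_1}\le\nu_0/8$, and decrease $\eps_N$ so that
  $C_N\eps_N\le\min\{1,\nu_0/8\}$ and $C\eps_N\le k/4$. If $\eps\le\eps_N$ and
  $\eps^2Y_\eps\le c_1$, the two dissipative terms add up to at least
  $\frac{\nu_0}2D_\omega+\frac k4N\eps\omega_0z^2$. Now $G_\omega\le
  C(D_\omega+\omega_0z^2)$ and $N\eps\le1$. We conclude that there are
  $c_2\in(0,1]$ and $C_2$ such that, for all $\eps\le\eps_N$ and all $\eps$-weights,
  \begin{equation}\label{eq:G}
    \frac{dG_\omega}{dt}+\alpha G_\omega+\frac{\nu_0}4D_\omega\le C_2\Phi_\omega,
    \qquad\alpha=c_2N\eps\le1,
  \end{equation}
  at almost every time at which $\eps^2Y_\eps\le c_1$.

  \emph{Step 3: uniform bounds.} Let $\eps\le\eps_N$ and
  \begin{equation*}
    \Theta_\omega(t)=C_2\int_{-\infty}^te^{-\alpha(t-t')}\Phi_\omega(t')\,dt'.
  \end{equation*}
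  If $\eps^2Y_\eps\le c_1$ on $[t_0,t]$, then \eqref{eq:G} implies
  \begin{equation}\label{eq:gronwall}
    G_\omega(t)-\Theta_\omega(t)
    \le e^{-\alpha(t-t_0)}\big(G_\omega(t_0)-\Theta_\omega(t_0)\big).
  \end{equation}
  By \eqref{eq:weights} and \eqref{eq:F},
  \begin{equation}\label{eq:Theta}
    \Theta_{\omega^{n,\eps}}(t)\le\frac C{\eps(1-e^{-\alpha})}
    \le\frac{C_3}{N\eps^2}.
  \end{equation}
  The constants $c_1$, $C_1$ and $C_3$ are independent of $N$, so we may now fix
  \begin{equation*}
    \beta=\frac{c_1}{4C_1^2},\qquad N=\max\Big\{1,\frac{8C_1C_3}\beta\Big\}.
  \end{equation*}
  Suppose that
  \begin{equation}\label{eq:start}
    \eps^2Y_\eps(t_0)\le\beta.
  \end{equation}
  As long as $\eps^2Y_\eps\le c_1$, it follows from \eqref{eq:equivalent},
  \eqref{eq:gronwall} and \eqref{eq:Theta} that
  \begin{equation}\label{eq:trap}
    \eps^2Y_\eps(t)\le C_1^2\beta e^{-\alpha(t-t_0)}+\frac\beta8\le\frac{c_1}2.
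  \end{equation}
  By continuity, $\eps^2Y_\eps$ never reaches $c_1$. Thus \eqref{eq:start} implies
  that \eqref{eq:G}, \eqref{eq:gronwall} and \eqref{eq:trap} hold on
  $[t_0,\infty)$. Integrating \eqref{eq:G} over $(t,t+1)$ with
  $\omega=\omega^{j,\eps}$, we arrive at
  \begin{equation}\label{eq:uniform}
    \abs{z(t)}^2+\abs{\V v(t)}_j^2+\int_t^{t+1}\abs{\nabla\V v}_j^2\le C\eps^{-2},
    \qquad t\ge t_0,\quad j\in\Z.
  \end{equation}

  \emph{Step 4: compactness.} Let $(\V v_n,z_n)$ solve \eqref{eq:approx}, either
  with a fixed $h$ or with parameters $h\to0$, and satisfy \eqref{eq:uniform} with
  $t_0=0$ and a fixed $\eps$. We claim that, along a subsequence, $z_n\to z$
  locally uniformly and $\V v_n(t)\rightharpoonup\V v(t)$ in $L^2(Q_j)$ for all $t$
  and $j$, where $\V v(t)\in\D_{ul}$ is weakly continuous in each cell. We also
  claim that the limit satisfies \eqref{eq:approx} in the first case and
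  \eqref{eq:v} in the second, for all $\V\psi\in\D^1_c$.

  First, if $\V y\in\D_{ul}$ and $\ip{\V y}{\V\psi}=0$ for all $\V\psi\in\D^1_c$,
  then $\V y=0$. Indeed, by approximation $\ip{\V y}{\V y^i}=0$ for each piece in
  \eqref{eq:partition}. For $\omega=\omega^{0,\gamma}$ we have $L_\omega\V
  y=\sum_ie^{-\gamma\abs i}\V y^i$, so $\ip{\V y}{L_\omega\V y}=0$. The cell-by-cell
  inequality \eqref{eq:Lcoercive}$_1$ then gives $\V y=0$.

  For $\V\psi\in\D^1_c$, equation \eqref{eq:approx}, the skew-symmetry of $b_h$ and
  \eqref{eq:sobolev} bound the derivative of $\ip{\V v_n}{\V\psi}$ by a constant
  times a finite sum of terms $1+F_j+\abs{\nabla\V v_n}_j^{3/2}$. This is bounded
  in $L^{4/3}_{loc}([0,\infty))$. By the Ascoli-Arzel\`a theorem, separability and
  a diagonal argument, there is a subsequence along which $z_n$ and all the
  functions $\ip{\V v_n}{\V\psi}$ converge locally uniformly. For fixed $t$, the
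  cluster points of $\V v_n(t)$ under weak convergence in every cell lie in
  $\D_{ul}$, and by the previous paragraph there is only one, $\V v(t)$. The same
  reasoning shows that $\V v$ is weakly continuous.

  In particular, $\V v_n(t)\to\V v(t)$ strongly in $W^{-1,2}(Q_j)$ for every $t$.
  Dominated convergence and Ehrling's inequality
  \begin{equation*}
    \norm{\V y}_{L^4(Q_j)}\le\delta\norm{\V y}_{W^{1,2}(Q_j)}
    +C_\delta\norm{\V y}_{W^{-1,2}(Q_j)}
  \end{equation*}
  show that $\V v_n\to\V v$ in $L^2_{loc}([0,\infty);L^4(Q_j))$. The gradients
  converge weakly in $L^2_{loc}([0,\infty);L^2(Q_j))$. This suffices to pass to the
  limit in every term, and \eqref{eq:uniform} is inherited by the limit.

  \emph{Step 5: periodic solutions.} Fix $\eps=\eps_N$ and $h\le h_N$, and let
  \begin{equation*}
    \mathcal K=\{(\V v,z)\in\D\times\R:\ G_\omega(\V v,z)\le\Theta_\omega(0)
    \text{ for every $\eps$-weight }\omega\}.
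  \end{equation*}
  Each $G_\omega$ is a continuous nonnegative quadratic form, so $\mathcal K$ is
  closed and convex and contains $0$. It is bounded, because $\omega\equiv1$ is an
  $\eps$-weight. Hence $\mathcal K$ is compact and metrizable in the weak topology.
  By \eqref{eq:equivalent} and \eqref{eq:Theta}, its elements satisfy
  \eqref{eq:start}. The functions $\Theta_\omega$ are $T$-periodic, so
  \eqref{eq:gronwall} shows that the Poincar\'e map $(\V v(0),z(0))\mapsto(\V
  v(T),z(T))$ of \eqref{eq:approx} takes $\mathcal K$ into itself.

  This map is weakly continuous on $\mathcal K$. Indeed, suppose that a sequence of
  initial data converges weakly. By Step 4, any subsequence of the solutions has a
  further subsequence converging to a solution with the limiting data. By
  \eqref{eq:E} and the density of $\D^1_c$, that solution belongs to the class of
  Step 1, where it is unique. So the values at time $T$ converge weakly to its
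  value.

  The Schauder-Tychonoff theorem gives a fixed point, and hence a $T$-periodic
  solution of \eqref{eq:approx} satisfying \eqref{eq:uniform}. We let $h\to0$ and
  use Step 4 to obtain a $T$-periodic solution $(\V v,z)$ of \eqref{eq:v}, which we
  extend periodically to $\R$. Then $(\V v+\V V,z)$ is the required weak solution,
  and the bound on $\mathcal E$ follows from \eqref{eq:uniform} and (i). None of
  the constants depends on $T$.
\end{proof}

\section{Bounded Motions}

In this section we consider the initial value problem. The data need not be
periodic. The device of increasing $\eps$ as the solution decreases is adapted from
\cite{AZ,Zelik2}.

\begin{thm}\label{thm:bounded}
  Assume \eqref{eq:data}. Let $z_0\in\R$, and let $\V u_0\in\mathcal S$ be rigid,
  with flux $\phi(0)$ and $\sup_j\abs{\V u_0}_j<\infty$. Then \eqref{eq:system} has
  a weak solution on $[0,\infty)$ with $\V u(0)=\V u_0$ and $z(0)=z_0$ such that
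  $\sup_{t\ge0}\mathcal E(t)<\infty$. Moreover, there is a time $t_*$, depending on
  the size of the initial data, such that
  \begin{equation*}
    \sup_{t\ge t_*}\mathcal E(t)\le C(\Omega,\nu,m,k,\mathcal N).
  \end{equation*}
\end{thm}
\begin{proof}
  Take the carrier of Lemma \ref{lem:carrier} and let $\V w=\V u_0-\V
  V(0)\in\D_{ul}$. For $h\le h_N$ we solve \eqref{eq:approx} with $\V
  v(0)=\sum_{\abs i\le1/h}\V w^i$ and $z(0)=z_0$. The solution does not depend on
  $\eps$. By \eqref{eq:weights} and \eqref{eq:L},
  \begin{equation*}
    \eps^2Y_\eps(0)\le C\eps\sup_j\abs{\V w}_j^2+\eps^2z_0^2.
  \end{equation*}
  Hence \eqref{eq:start} holds at $t_0=0$ with $\eps=2^{-n}\eps_N$, for an integer
  $n\ge0$ independent of $h$. This gives \eqref{eq:uniform} for all $t\ge0$.

  By \eqref{eq:trap}, $\eps^2Y_\eps\le\beta/4$ after a time $\alpha^{-1}\log(8C_1^2)$.
  Since $Y_{2\eps}\le Y_\eps$, condition \eqref{eq:start} then holds with $2\eps$ in
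  place of $\eps$. After $n$ such steps we obtain \eqref{eq:uniform} with
  $\eps=\eps_N$ for $t\ge t_*$, where $t_*$ is independent of $h$. Both bounds
  persist as $h\to0$, by Step 4.
\end{proof}

\begin{rmk}
  For these solutions the oscillations remain bounded, whatever the frequency and
  the amplitude of the driving. We do not prove uniqueness, and Theorem
  \ref{thm:bounded} makes no assertion about other weak solutions with the same
  initial data.
\end{rmk}

\section{Solutions Approaching the Poiseuille Flow}

Let $\phi(t)=\sum_{n\in\Z}\phi_ne^{2\pi int/T}$ belong to $W^{1,2}_{loc}(\R)$. The
periodic Poiseuille flow \cite{BdV} is the $T$-periodic field $\chi(x',t)\V e_1$
that satisfies, for some function $P(t)$,
\begin{equation}\label{eq:chi}
  \partial_t\chi-\nu\Delta\chi=P(t)\ \text{ in }\Pi,\qquad
  \chi=0\ \text{ on }\partial\Pi,\qquad\int_\Pi\chi\,dx'=\phi(t).
\end{equation}
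We recall its Fourier representation. For $\lambda\in\R$, let $y_\lambda\in
W^{1,2}_0(\Pi)$ solve $(i\lambda-\Delta)y_\lambda=1$. If $\mu_l$ are the Dirichlet
eigenvalues of $\Pi$ and $p_l$ are the integrals of the real orthonormal
eigenfunctions, then $\int_\Pi y_\lambda=\sum_lp_l^2/(\mu_l+i\lambda)$. All terms lie
in one quadrant and $p_1\ne0$, so
\begin{equation}\label{eq:mean}
  \Big\lvert\int_\Pi y_\lambda\Big\rvert\ge\frac c{1+\abs\lambda}.
\end{equation}
Thus $\chi_\lambda=y_\lambda/\int_\Pi y_\lambda$ satisfies
$\norm{\chi_\lambda}_{L^2(\Pi)}\le C$ and $\norm{\Delta\chi_\lambda}_{L^2(\Pi)}\le
C(1+\abs\lambda)$, and
\begin{equation}\label{eq:series}
  \chi=\sum_n\phi_n\chi_{\lambda_n}e^{2\pi int/T},\qquad
  \lambda_n=\frac{2\pi n}{\nu T}.
\end{equation}
The series for $\partial_t\chi$ and $\Delta\chi$ converge in $L^2((0,T)\times\Pi)$,
and hence \eqref{eq:series} converges in $C([0,T];W^{1,2}_0(\Pi))$.

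We say that $\chi$ is \emph{energy stable} if, for some $\nu_1>0$,
\begin{equation}\label{eq:stable}
  \mathcal Q_{\chi(t)}(\V v)\ge\nu_1\norm{\nabla\V v}^2
  \quad\text{for all $t$ and all solenoidal }\V v\in W^{1,2}_0(\mathcal C).
\end{equation}
This condition concerns the empty channel only. For steady flows it is the condition
used by Amick \cite{Amick}. As in the steady theory, we join the Poiseuille flow
slowly to a carrier of Hopf type.

\begin{thm}\label{thm:poiseuille}
  In addition to the assumptions of Theorem \ref{thm:periodic}, let $\V f\in
  L^2(0,T;L^2(\Omega))$ and let \eqref{eq:stable} hold. Then \eqref{eq:system} has a
  $T$-periodic weak solution such that
  \begin{equation*}
    \V u-\chi\V e_1\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}(\Omega)).
  \end{equation*}
\end{thm}
\begin{proof}
  For an integer $\ell\ge1$, put $\vartheta_j=\frac\pi2\min\{1,\abs{\sigma(j)}/\ell\}$.
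  Define $\theta,\tilde\theta,\xi\in\mathcal W$ by $\theta_j=\cos\vartheta_j$,
  $\tilde\theta_j=\sin\vartheta_j$ and $\xi_j=\theta_j^2$. Their slopes are at most
  $C/\ell$ and vanish outside $2\ell$ cells. With $a$ from Lemma \ref{lem:carrier},
  set
  \begin{equation*}
    \V V=\chi\V e_1+L_\xi\big((\phi a-\chi)\V e_1\big).
  \end{equation*}
  This field is $T$-periodic, has flux $\phi$, and equals $\phi a\V e_1$ in $Q_0$ and
  $\chi\V e_1$ in $Q_j$ for $\abs j>\ell$. It satisfies (i) and (ii).

  We check (iii), with constants independent of $\ell$. By \eqref{eq:L}, $\V V$
  differs in $W^{1,2}(Q_j)$ by at most $C/\ell$ from the field $(\theta_j^2\phi
  a+\tilde\theta_j^2\chi)\V e_1$, which does not depend on $x_1$. In particular,
  $\norm{\partial_1\V V}\le C\ell^{-1/2}$. For $\V v\in\D^1$, we compare $L_\theta\V
  v$ with $\theta_j\V v$ and $L_{\tilde\theta}\V v$ with $\tilde\theta_j\V v$ in each
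  cell. Since $\theta_j^2+\tilde\theta_j^2=1$, \eqref{eq:sobolev} and \eqref{eq:L}
  give
  \begin{align*}
    \nu\norm{\nabla\V v}^2+(\V v\cdot\nabla\V V,\V v)
    &\ge\mathcal Q_{\phi a}(L_\theta\V v)+\mathcal Q_\chi(L_{\tilde\theta}\V v)
    -C\ell^{-1}\norm{\nabla\V v}^2\\
    &\ge\big(\min\{\nu/2,\nu_1\}-C\ell^{-1}\big)\norm{\nabla\V v}^2,
  \end{align*}
  where the second line uses Lemma \ref{lem:carrier} and \eqref{eq:stable}. Moreover,
  $\abs{\hat v\,(\partial_1\V V,\V v)}\le C\ell^{-1/2}\norm{\nabla\V v}^2$. So $\V V$
  is a flux carrier once $\ell$ is large enough.

  We carry out the proof of Theorem \ref{thm:periodic} with this carrier. If $\abs
  j>\ell$ and $\V\psi\in\D^1$, then by \eqref{eq:chi}, and because $\V\psi$ has zero
  flux,
  \begin{equation*}
    \mathcal F_j(\V\psi)=\int_{Q_j}\V f\cdot\V\psi\,dx-P(t)\int_{Q_j}\psi_1\,dx
    =\int_{Q_j}\V f\cdot\V\psi\,dx.
  \end{equation*}
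  Hence $\sum_j\int_0^TF_j^2<\infty$, and for $\omega\equiv1$ the function
  $\Theta_\omega$ is bounded independently of $h$. By \eqref{eq:gronwall} and
  \eqref{eq:G}, the periodic solutions of \eqref{eq:approx} found in Step 5 are
  bounded in $L^\infty(0,T;\D)\cap L^2(0,T;\D^1)$, and their limit $\V v$ belongs to
  that space. It remains to note that $\V V-\chi\V e_1$ has bounded support.
\end{proof}

\begin{rmk}\label{rmk:contains}
  The hypothesis of \cite{MazMoh} is $c_q\norm{\phi}_{W^{1,2}(0,T)}<\nu$. Here $c_q$
  is a constant such that $\abs{b(\V\psi,\V V,\V\psi)}\le
  c_q\norm{\phi}_{W^{1,2}(0,T)}\norm{\nabla\V\psi}^2$ for all test fields $\V\psi$,
  and $\V V$ is an extension equal to $\chi\V e_1$ far from the body. Any solenoidal
  field in $C_0^\infty(\mathcal C)$ can be translated into that region. By density,
  the hypothesis implies \eqref{eq:stable} with
  $\nu_1=\nu-c_q\norm{\phi}_{W^{1,2}(0,T)}$. Theorem \ref{thm:poiseuille} therefore
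  contains the existence theorem for weak solutions in \cite{MazMoh}, including the
  behavior at infinity.
\end{rmk}

\begin{cor}\label{cor:fast}
  There is $c_\Pi>0$, depending only on $\Pi$, such that \eqref{eq:stable} holds, and
  so Theorem \ref{thm:poiseuille} applies, whenever
  \begin{equation}\label{eq:fourier}
    \sum_{n\in\Z}\abs{\phi_n}\Big(1+\frac{\abs n}{\nu T}\Big)^{-1/2}<c_\Pi\nu.
  \end{equation}
  In particular, let $\phi(t)=\Psi(t/T)$, where $\Psi\in W^{1,2}_{loc}(\R)$ is any
  $1$-periodic function whose mean is less than $c_\Pi\nu$ in absolute value. Then
  \eqref{eq:stable} holds for all sufficiently small $T$.
\end{cor}
\begin{proof}
  By \eqref{eq:series}, the first assertion follows once we show that
  \begin{equation}\label{eq:mode}
    \Big\lvert\int_{\mathcal C}(\V v\cdot\nabla\chi_\lambda)\,v_1\,dx\Big\rvert
    \le C(1+\abs\lambda)^{-1/2}\norm{\nabla\V v}^2
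  \end{equation}
  for solenoidal $\V v\in W^{1,2}_0(\mathcal C)$, with $C=C(\Pi)$. For
  $\abs\lambda\le1$ this is a consequence of \eqref{eq:sobolev} and the bound
  $\norm{\nabla\chi_\lambda}_{L^2(\Pi)}\le C$.

  Let $\abs\lambda>1$ and $w=1-i\lambda y_\lambda$. Then $\Delta w=i\lambda w$ and
  $w-1\in W^{1,2}_0(\Pi)$. Testing with $\bar w(1-1/\abs w)_+$ and taking real parts,
  we find that $\nabla(\abs w-1)_+=0$, so $\abs w\le1$. The mean of $w$ over the
  circle with center $x'$ and radius $r<d(x')$ is $w(x')I_0(\sqrt{i\lambda}\,r)$,
  where $I_0$ is the modified Bessel function. On the rays of argument $\pm\pi/4$
  this function has no zeros and grows exponentially, so
  $\abs{I_0(\sqrt{i\lambda}\,r)}\ge c\abs\lambda^{1/2}r$. Therefore $d\abs w\le
  C\abs\lambda^{-1/2}$. By \eqref{eq:mean}, $\nabla\chi_\lambda$ is $\nabla w$ times a
  constant of modulus at most $C$. After an integration by parts, the left-hand side
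  of \eqref{eq:mode} is thus at most
  \begin{equation*}
    C\int_{\mathcal C}\abs w\,\abs{\V v}\,\abs{\nabla v_1}\,dx
    \le C\abs\lambda^{-1/2}\norm{\V v/d}\,\norm{\nabla\V v},
  \end{equation*}
  and Hardy's inequality proves \eqref{eq:mode}.

  If $\phi(t)=\Psi(t/T)$, the coefficients $\phi_n$ are independent of $T$ and
  absolutely summable. The sum in \eqref{eq:fourier} is at most
  $\abs{\phi_0}+\sqrt{\nu T}\sum_{n\ne0}\abs{\phi_n}$, which gives the second
  assertion.
\end{proof}

\end{document}
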